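# Fair Leader Election via MPC Gadgets: Doubly Logarithmic Rounds from Discrete Logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A leader election among $n$ parties is *perfectly fair* if each honest party is elected with probability at least $1/n$, up to a negligible term, whatever the other $n-1$ parties do. The folklore tournament achieves this in $\Theta(\log n)$ rounds. The faster protocols in the literature both weaken the guarantee and limit the coalition. Klein, Komargodski, and Zhu proved that commit-and-reveal protocols need nearly logarithmically many rounds unless both concessions are made, which left the question open for general protocols.

We show that neither concession is necessary. We give a perfectly fair protocol against $n-1$ corruptions with $O(\log\log n)$ rounds in the worst case, and we show that either concession alone allows $O(1)$ rounds. The protocols use no trusted setup, deposits, random oracles, or timing assumptions. They rely on constant-round secure multi-party computation (MPC) and the sub-exponential hardness of discrete logarithms.

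Our method adapts the decomposition principle that Ferreira introduced for credible auctions. A small MPC gadget leaks nothing that makes an abort worthwhile. When a party aborts anyway, its forfeited chance of winning pays for the bias of a fallback step that cannot be aborted.

## 1 Introduction

Mutually distrustful parties often have to choose one of themselves at random, for example as the winner of a lottery or the proposer of a block. When a majority may collude, an unbiased choice is impossible [Cle86]. If every party wants to win, however, it is enough that no coalition can lower an honest party's chance. A knockout tournament provides this guarantee. Each match is a two-party coin flip [Blu81] in which a party that aborts loses, so an honest party wins the tournament with probability at least $1/n$. The price is $\Theta(\log n)$ rounds.

Chung, Chan, Wen, and Shi [CCWS21] asked whether this many rounds are needed. They obtained $O(\log\log n)$ rounds, and Komargodski, Matsuo, Shi, and Wu [KMSW22] obtained $O(\log^* n)$. Both results are only approximately fair, and both require many parties to be honest. Klein, Komargodski, and Zhu [KKZ24] showed that commit-and-reveal protocols need both relaxations. In that model, perfect fairness takes $\Omega(\log n)$ rounds even against coalitions of size $n^{\Omega(1)}$, and approximate fairness against very large coalitions takes $\Omega(\log n/\log\log n)$ rounds. These bounds leave open whether a general protocol can beat the tournament with one relaxation, or with none.

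The obvious candidate samples the leader inside an MPC protocol. It fails because the coalition sees the result first and can abort whenever it has lost. Ferreira [Fer26] met the same free option in the design of credible auctions. His remedy is to let the MPC compute only a minimal gadget, finish the protocol by opening commitments, bound the value of what an abort leaks, and charge the aborting party at least that much.

We carry this remedy over to leader election, where there is no money and the only available penalty is a party's own chance of winning. The resulting protocol, the *Forfeit Election*, is perfectly fair against $n-1$ corruptions and is exponentially faster than the tournament.

### 1.1 Technical Overview

The first ingredient is a gadget whose output is useless to the coalition. It samples a random order of the candidates. For each pair, it secret-shares between those two candidates the bit that says which comes first. A coalition of all parties but one learns the relative order of its own members, and this is independent of whether the remaining party is first. The shares are then opened outside the MPC, where a silent party only removes itself. This *draw* is perfectly fair and takes constantly many rounds, provided nobody aborts the gadget. An abort gains the coalition nothing, but it costs time, and there can be $n-1$ aborts in a row.

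The second ingredient cannot be aborted, but it is slightly biased. In a *sortition*, each candidate commits to a random bin, a public seed selects some bins, and the candidates in those bins advance. Given a parameter $b$, the sortition keeps a number of candidates polynomial in $b$ and in the seed length. It costs each honest candidate at most a $1/b$ fraction of its chance.

The difficulty is the seed, since $n-1$ parties have exponentially many ways to drop out while it is being generated. An extractor ensures that only polynomially many seeds are harmful. We take the seed to be a product of elements of a small group whose discrete logarithms the parties have proved they know. Steering this product to a harmful value would require computing the logarithm of the honest party's element.

Finally, we make the cheaters pay for the bias. We split the candidates into groups of size $b$ and hold a draw in each. A group whose draw completes shrinks to one candidate. A group whose draw aborts loses the culprit, which raises the share of each remaining member by a factor of $b/(b-1)$. The members of all aborted groups then enter one sortition, which takes back a factor of at most $(b-1)/b$. The two factors cancel. Taking $b$ to be a small power of the number $m$ of candidates, every resulting list has length $m^{1-\Omega(1)}$, so $O(\log\log n)$ levels suffice.

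### 1.2 Our Contribution

We prove three results.

1. **Perfect fairness against all coalitions.** The Forfeit Election is perfectly fair against $n-1$ corruptions. It takes $O(\log\log n)$ rounds in every execution and $O(1)$ rounds when nobody deviates (Theorem 7.1).
2. **Constant rounds with approximate fairness.** For every constant $a$, a constant-round protocol elects each honest party with probability at least $(1-1/\log^a n)/n$, up to a negligible term, against $n-1$ corruptions (Theorem 8.1).
3. **Constant rounds with a bounded coalition.** For every constant $\gamma>0$, a constant-round protocol is perfectly fair against $(1-\gamma)n$ corruptions (Theorem 8.2). This result does not use discrete logarithms.

| Protocol | Coalition size | Fairness | Rounds |
|---|---|---|---|
| Tournament | $n-1$ | perfect | $O(\log n)$ |
| [CCWS21] | $(1-o(1))n$ | approximate | $O(\log\log n)$ |
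| [KMSW22] | $(1-o(1))n$ | approximate | $O(\log^* n)$ |
| Theorem 7.1 | $n-1$ | perfect | $O(\log\log n)$ |
| Theorem 8.1 | $n-1$ | approximate | $O(1)$ |
| Theorem 8.2 | $(1-\gamma)n$ | perfect | $O(1)$ |

Thus neither lower bound of [KKZ24] extends to general protocols under our assumptions. We do not prove that $O(\log\log n)$ is optimal.

### 1.3 Related Work

**Fair Leader Election.** The tournament underlies the blockchain lotteries of Miller and Bentov [MB17] and of Bartoletti and Zunino [BZ17]. Recent weighted lotteries are also built from two-party duels [Lot26]. The idea of combining secret virtual identities with a sampler is due to [CCWS21], and our sortition follows that pattern. Our changes are a seed that stays unpredictable with a single honest party and a way to recover the sortition's loss.

**Computation with Abort.** We use MPC with identifiable abort [IOZ14] as a black box. Preparing a backup for every subset of a small set of parties is familiar from partially fair computation [BLOO11]. Timed commitments [BN00] remove the abort option altogether, but they require assumptions on the adversary's sequential speed. From [Fer26] we take the use of MPC to restrict information and the accounting that sets an abort's value against its penalty. That paper does not consider leader election.

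**Random Selection.** Without cryptography, $\log^* n+O(1)$ rounds suffice to elect an honest leader with constant probability when a constant fraction above one half of the parties is honest [RZ01, Fei99]. Theorem 8.2 uses one round of Feige's lightest-bin protocol, on which [KMSW22] also builds. Our seed has the form of Pedersen's jointly generated key [Ped91]. Gennaro, Jarecki, Krawczyk, and Rabin [GJKR03] showed that this key remains useful although it can be biased. Dodis, Ristenpart, and Vadhan [DRV12] use computational hardness in a related way to obtain short unpredictable strings.

### 1.4 Paper Organization

Section 2 states the model and the assumptions. Section 3 shows why direct use of MPC fails, and Section 4 describes the protocol. Sections 5 and 6 analyze the draw and the sortition. Section 7 combines them to prove the main theorem, and Section 8 gives the constant-round protocols.

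## 2 Preliminaries

There are $n\ge 2$ parties, which communicate in synchronous rounds over an authenticated broadcast channel. The security parameter is $\lambda\ge n$, and we write $\Lambda=\lceil\log_2\lambda\rceil$. All statements concern sufficiently large $\lambda$. *Efficient* adversaries are non-uniform circuits of size polynomial in $\lambda$, and $\mathrm{negl}$ denotes a negligible function of $\lambda$.

The adversary chooses its coalition before the execution and controls it arbitrarily. In each round it sees the honest messages before sending its own. A missing or malformed message is read as a fixed default. The leader is a function of the public transcript, so all parties agree on it.

### 2.1 Fairness

**Definition 2.1 (Fairness).** A protocol is *$\varepsilon$-fair against $t$ corruptions* if, for every efficient adversary corrupting at most $t$ parties, every honest party is elected with probability at least $(1-\varepsilon)/n-\mathrm{negl}$. It is *perfectly fair* if this holds with $\varepsilon=0$.

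Summing over the honest parties, a coalition of size $t$ wins with probability at most $t/n+\varepsilon+\mathrm{negl}$. Perfect fairness therefore also means that no coalition gains by deviating.

Our subprotocols act on public lists of *tickets*. Each ticket has an owner, a party may own several tickets, and a ticket is *honest* if its owner is.

### 2.2 Cryptography

**Definition 2.2 (Gadget call).** A call is specified by a set $T$ of parties and a polynomial-time randomized function. A trusted party collects the private inputs of $T$, evaluates the function with fresh coins, and shows the output to the adversary. The adversary either lets the output be published or *aborts* the call by naming a corrupt member of $T$, the *culprit*. In the latter case only the name is published. If all of $T$ is corrupt, the adversary publishes an output or a member of $T$ of its choice. Polynomially many calls may run in one round, interleaved as the adversary wishes.

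**Assumption 2.3 (Constant-round MPC).** A protocol with gadget calls can be compiled into a broadcast protocol without setup, at a constant-factor cost in rounds. For every efficient adversary against the compiled protocol, some efficient adversary against the original protocol corrupts the same parties and induces the same distribution of the leader, up to a negligible error. In addition, there is a semantically secure public-key encryption scheme that decrypts correctly for all choices of coins.

This is bounded-concurrent MPC with publicly identifiable abort, and only polynomial security is required. Pass [Pas04] constructs constant-round MPC from enhanced trapdoor permutations and collision-resistant hashing. It tolerates any number of corruptions and any polynomially bounded number of concurrent executions by arbitrary subsets of the parties. We need the usual broadcast form of such a protocol, in which messages carry publicly checkable proofs and a failed proof identifies its sender. From now on we work with gadget calls.

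The encryption scheme also gives a perfectly binding, computationally hiding commitment. To commit, publish a fresh key and a ciphertext. To open, reveal the message and all coins.

**Assumption 2.4 (Discrete logarithms).** There are a constant $\delta\in(0,1]$ and an efficiently constructible family of cyclic groups $G_k=\langle g\rangle$ of known order, with elements uniquely encoded by $k$ bits, such that the following holds for large $k$. No circuit of size $2^{k^\delta}$ computes the logarithm of a uniform element with probability above $2^{-k^\delta}$.

We fix $\kappa=\lceil\Lambda^{2/\delta}\rceil$ and use the group $G_\kappa$. Its elements have length polylogarithmic in $\lambda$. Since $2^{\kappa^\delta}\ge 2^{\Lambda^2}$, efficient adversaries compute logarithms in it with negligible probability.

**Lemma 2.5 (Sampler; [GUV09, Zuc97]).** For $\kappa\ge 2\ell\ge 2$ and $\eta\in(0,1/2]$ there is a map $y\mapsto(z_1,\dots,z_D)$ from $\{0,1\}^\kappa$ to tuples of $\ell$-bit strings, with $D\le(\kappa/\eta)^{O(1)}$ and computable in time $\mathrm{poly}(\kappa,1/\eta)$, that has the following property. For every $f:\{0,1\}^\ell\to[0,1]$, fewer than $2^{2\ell}$ strings $y$ satisfy
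$$\frac1D\sum_{d=1}^D f(z_d)>\mathbb E_z[f(z)]+\eta .$$

*Proof.* Guruswami, Umans, and Vadhan construct an explicit extractor for $\kappa$-bit sources of min-entropy $2\ell$, with $\ell$ output bits, error $\eta$, and seed length $O(\log\kappa+\log(1/\eta))$. List its outputs on $y$ over all seeds. If $2^{2\ell}$ strings satisfied the inequality, the uniform distribution on them would contradict the extractor's guarantee. ∎

**Composition.** Every subprotocol uses fresh coins. A bound proved for a subprotocol therefore holds conditioned on any state of the whole execution at its start, even while other subprotocols run alongside it. Indeed, a non-uniform reduction can hardwire the worst state and emulate everything else. In particular, for a fixed adversary, a single negligible function bounds the error in every invocation.

## 3 Strawman

Suppose that the parties call a gadget that outputs a uniformly random participant. After an abort, they remove the culprit and try again.

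**Proposition 3.1.** In this protocol, a coalition of $n-1$ parties can reduce the honest party's chance to $1/n!$.

*Proof.* The coalition aborts whenever the output is the honest party. That party is then elected only if it is drawn from $n$ participants, then from $n-1$, and so on down to $2$. ∎

**Why private outputs are not enough.** Telling each party only whether it has won changes nothing, since the coalition notices that none of its members has won. Giving each party a private uniform score still reveals the coalition's best score, and the coalition can abort when that score is low. We need a gadget that fixes the winner while telling the coalition nothing about whether it has won. We also need to avoid a long sequence of restarts.

## 4 The Protocol

### 4.1 Draws

**Definition 4.1 (Ranking gadget).** The gadget has public input $pk_1,\dots,pk_m$ and no private inputs. It samples a uniform permutation $\pi$ of $\{1,\dots,m\}$, where $\pi(x)$ is the position of ticket $x$. For each pair $x<x'$ it samples a uniform bit $s_{x,x'}$ and sets
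$$s_{x',x}=s_{x,x'}\oplus\mathbf 1[\pi(x)<\pi(x')].$$
For every $x$, it outputs an encryption of $s_x=(s_{x,x'})_{x'\ne x}$ under $pk_x$.

We ignore the exponentially small error in sampling $\pi$ from fair bits. Anyone who knows $s_x$ and $s_{x'}$ can tell which of the two tickets comes first. We say that this ticket *beats* the other.

**Algorithm 1 (Draw).** The input is a list of $m$ tickets and a set $T$ of *dealers*.

1. For each ticket $x$, its owner broadcasts a fresh public key $pk_x$.
2. The dealers call the ranking gadget on these keys. If the call aborts, the draw aborts.
3. Each owner broadcasts the coins that generated its key. A ticket $x$ is *opened* if the coins generate $pk_x$, and then anyone can decrypt $s_x$.
4. The winner is the opened ticket that beats all other opened tickets. If there is none, the first ticket wins.

**Example 4.2.** Let parties 2 and 3 collude against party 1. Their shares tell them, say, that 2 comes before 3. The remaining orders are $123$, $213$, and $231$, so party 1 is still first with probability $1/3$. After party 1 opens, the coalition knows the whole order. If that order is $123$, party 1 wins whichever of the others open.

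With few dealers, all possible restarts can be run at once. We use three subprotocols based on this observation.

- A **pooled draw** has a *pool* $P$ of $O(\log\lambda)$ parties. In Step 2, every nonempty subset of $P$ calls the gadget in parallel. Starting from $T=P$, while the call of $T$ was aborted, we delete its culprit from $T$. If this stops at a nonempty set, Steps 3 and 4 use that set's output. Otherwise the first ticket wins. A pooled draw always produces a winner in three rounds.
- A **playoff** is held among at most $\Lambda$ tickets with positive integer weights of total at most $\lambda$. Each ticket is replaced by as many copies as its weight. The copies enter a pooled draw whose pool is the set of their owners.
- A **bracket** on $m\ge2$ tickets splits them into at most $\Lambda$ sublists of length at most $\lceil m/\Lambda\rceil$. It runs brackets on the sublists in parallel. It then holds a playoff among the winners, weighted by the lengths of their sublists. A single ticket wins its own bracket.

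A bracket takes $O(1+\log m/\log\Lambda)$ rounds, which is $O(1)$ when $m=\Lambda^{O(1)}$.

### 4.2 Sortition

Party $j$ *certifies* that it knows a witness for a public statement as follows. For each party $v\ne j$, the pair $\{j,v\}$ calls a gadget that takes a witness from $j$ and outputs whether it is valid. The statement is *certified* unless one of these calls outputs "invalid" or names $j$.

Two properties follow from Definition 2.2. An honest party's statement is always certified. If $h$ is honest and a statement of $j\ne h$ is certified, then $j$ gave a valid witness to the call of $\{j,h\}$.

**Algorithm 2 (Sortition).** The input is a list $L$ of $M\le\lambda$ tickets and an integer $b$ with $2\le b\le\lambda$. Let $\ell\ge1$ be least with $q:=2^\ell\ge M$, so that $M\le q\le2M$. Put $\theta=4b$ and $\eta=1/(16b^2)$.

1. For each ticket $x$, its owner picks a uniform *bin* $\mu_x\in\{0,1\}^\ell$. It broadcasts a commitment to $\mu_x$ and certifies that it knows an opening.
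2. Each party $j$ picks a uniform exponent $e_j$. It broadcasts $Y_j=g^{e_j}$ and certifies that it knows $e_j$. The *seed* $y\in G_\kappa$ is the product of the certified $Y_j$.
3. The owners open their commitments.
4. Apply Lemma 2.5 to $y$ to obtain bins $z_1,\dots,z_D$. For each $d$, append to the output list $L'$ a copy of every certified ticket that opened to $z_d$. If there are more than $\theta$ such tickets, take only the first $\theta$. If $L'$ ends up empty, put the first ticket of $L$ in it.

The sortition takes five rounds. There is an absolute constant $c\ge1$ such that, in every execution,
$$|L'|\le\theta D\le(\kappa b)^c. \tag{1}$$

### 4.3 The Forfeit Election

**Algorithm 3 ($\mathsf{Elect}$).** The input is a list $L$ of $m\le\lambda$ tickets.

1. If $m\le\kappa^{4c}$, return the winner of a bracket on $L$.
2. Put $b=\lfloor m^{1/(2c)}\rfloor$. Cut $L$ into groups of exactly $b$ tickets and a remainder $R$ of fewer than $b$ tickets.
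3. In parallel, each group holds a draw whose dealers are the owners of its tickets. Let $A$ be the list of winners of the completed draws, and let $f$ be the number of aborted draws. In each aborted group, the culprit *forfeits* its first ticket. The other $f(b-1)$ tickets of these groups form the list $B$.
4. If $f>0$, let $B'$ be the output of a sortition on $B$ with parameter $b$. Otherwise $B'$ is empty.
5. In parallel, run $\mathsf{Elect}$ on those of $A$, $B'$, and $R$ that are nonempty.
6. Hold a playoff among the winners, with respective weights $b|A|$, $bf$, and $|R|$. Return the ticket of $L$ from which the playoff winner originates.

The weights in Step 6 sum to $m$. The list $B'$ receives the full weight of the aborted groups, including that of the forfeited tickets.

The **Forfeit Election** gives each party one ticket and holds a draw with all parties as dealers. If this draw aborts, it runs $\mathsf{Elect}$ on the $n$ tickets. The leader is the owner of the winning ticket.

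## 5 Bounding the Value of an Abort

The adversary sees a gadget's output before deciding whether that output will be used. The next lemma shows that this choice is worth nothing to it.

**Lemma 5.1 (Leakage Lemma).** Consider a draw or a pooled draw on $m$ tickets. Let $a$ be an honest ticket, and let $T$ be a set of dealers that contains an honest party. Let $E$ be the event that the output of the call of $T$ is used in Steps 3 and 4. Then
$$\Pr[E\text{ and }a\text{ wins}]\ge\frac{\Pr[E]}m-\mathrm{negl}.$$

*Proof.* Let $\pi$ be the order sampled in the call of $T$. Suppose that $E$ holds and $\pi(a)=1$. Ticket $a$ is opened, and by perfect correctness every opened ticket decrypts to the shares that the gadget dealt. Hence $a$ beats every other opened ticket and wins. It therefore suffices to bound the probability that $E$ holds and $\pi(a)=1$.

Both events are determined before Step 3, so we may stop the execution there. The stopped execution never uses the secret key of $a$. Modify it so that the call of $T$ encrypts zeros under $pk_a$ in place of $s_a$. By semantic security, this changes $\Pr[E]$ and $\Pr[E\text{ and }\pi(a)=1]$ by negligible amounts.

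In the modified execution, the adversary's view depends on $\pi$ only through the vectors $s_x$ with $x\ne a$. The bits $s_{x,a}$ are uniform and jointly independent of $\pi$, because the complementary bits $s_{a,x}$ appear nowhere. All other bits are determined by independent uniform bits and the relative order of the tickets other than $a$. For a uniform permutation, this relative order is independent of $\pi(a)$.

Thus $E$ is independent of $\pi(a)$ in the modified execution, and $\Pr[E\text{ and }\pi(a)=1]=\Pr[E]/m$ there. ∎

**Corollary 5.2.** The following hold up to a negligible additive error.

1. In a pooled draw on $m$ tickets whose pool contains an honest party, each honest ticket wins with probability at least $1/m$.
2. In a playoff of total weight $W$, an honest ticket of weight $w$ wins with probability at least $w/W$.
3. In a bracket on $m\le\lambda$ tickets, each honest ticket wins with probability at least $1/m$.

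*Proof.* An honest party is never a culprit. A pooled draw with an honest party $h$ in its pool therefore uses the output of exactly one set $T$, and that set contains $h$. Summing Lemma 5.1 over the polynomially many such sets proves the first claim.

In a playoff, the owner of an honest ticket belongs to the pool. Summing the first claim over the ticket's $w$ copies proves the second.

For the third claim, let $1=m_0,m_1,\dots,m_r=m$ be the lengths of the nested sublists that contain the ticket. Given that it has won its first $j-1$ playoffs, it wins the next with probability at least $m_{j-1}/m_j-\mathrm{negl}$. The product telescopes, and the $r\le\Lambda$ errors add. ∎

## 6 Bounding the Bias of Sortition

The coalition can bias the seed, for example by trying many exponents after it has seen the honest ones. It cannot, however, hit a target fixed in advance.

**Lemma 6.1 (Unpredictable seed).** Suppose that some party is honest. Fix the state of the execution after Step 1 of a sortition, and fix a string $y^*$. Then $\Pr[y=y^*]\le\mathrm{negl}$.

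*Proof.* We may assume that $y^*\in G_\kappa$, and we write $y^*=g^{e^*}$. Let $h$ be honest. We build an efficient algorithm for discrete logarithms that has the fixed state and $e^*$ hardwired.

On a uniform challenge $Y$, the algorithm emulates Step 2, including its gadget calls, with $Y_h=Y$. In the calls where $h$ is the prover, it reports "valid" without using a witness. The adversary's view has the correct distribution.

The element $Y_h$ is certified. For every other certified $Y_j$, the algorithm obtains an exponent $e_j$ with $Y_j=g^{e_j}$ from the call of $\{j,h\}$. If $y=y^*$, then the logarithm of $Y$ is $e^*-\sum_j e_j$, where the sum is over the certified $j\ne h$. By Assumption 2.4, this happens with negligible probability. ∎

The next lemma bounds the effect of everything the adversary can do during a sortition.

**Lemma 6.2 (Sortition Lemma).** Let $a$ be an honest ticket in a sortition on $M$ tickets with parameter $b$. Let $N_a$ be the number of its copies in $L'$. Then
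$$\mathbb E\left[\frac{N_a}{|L'|}\right]\ge\frac{1-1/b}{M}-\mathrm{negl}.$$

*Proof.* Let $h$ be the owner of $a$. Each certified ticket is either owned by $h$ or had an opening submitted to a call with $h$. By perfect binding, it can later open only to that bin.

Let $k(z)$ be the number of certified tickets other than $a$ whose bin is $z$. Call $z$ *crowded* if $k(z)\ge\theta$. Define
$$U=\#\{d: z_d\text{ is not crowded}\},\qquad N=\#\{d: z_d\text{ is not crowded and }z_d=\mu_a\}.$$
If $d$ is counted by $N$, then bin $z_d$ holds at most $\theta$ certified tickets, including $a$. So $a$ receives a copy for this $d$, whichever other tickets open. Hence $N_a\ge N$.

**Step 1: The seed is almost always good.** The functions
$$f_1(z)=\frac{\min\{k(z)+\mathbf 1[z=\mu_a],\ \theta\}}{\theta},\qquad f_2(z)=\mathbf 1[z\text{ is crowded}]$$
take values in $[0,1]$. Both are determined by the state after Step 1 of the algorithm. There are at most $M$ certified tickets, so each function has mean at most $M/(q\theta)\le1/\theta$.

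Call $y$ *good* if, for both functions, the average over $z_1,\dots,z_D$ exceeds the mean by at most $\eta$. By Lemma 2.5, fewer than $2q^2$ strings are not good. By Lemma 6.1 and a union bound, the seed is good except with negligible probability.

For a good seed we have
$$U\ge D\,(1-1/\theta-\eta). \tag{2}$$
Moreover, bin $z_d$ contributes at most $\theta f_1(z_d)$ copies to $L'$. So for a good seed and $N\ge1$,
$$|L'|\le K:=D\,(M/q+\theta\eta). \tag{3}$$

**Step 2: The honest bin is hidden.** Both $U$ and $N$ are determined before the commitments are opened. They can be computed efficiently from $\mu_a$, the seed, and the openings submitted for the other tickets.

Stop the execution before the openings, and replace the commitment of $a$ by a commitment to zero. The bin $\mu_a$ is still sampled, and the calls that certify this commitment still report "valid". Since $U$ and $N$ are at most $D=\mathrm{poly}(\lambda)$, hiding implies that their expectations change by negligible amounts.

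In the modified execution, $\mu_a$ is uniform and independent of $y$ and $k(\cdot)$. There we have $\mathbb E[N]=\mathbb E[U]/q$. Returning to the real execution and using (2),
$$\mathbb E[N]\ge\frac Dq\,(1-1/\theta-\eta)-\mathrm{negl}.$$

**Step 3: Combining the bounds.** For a good seed, (3) gives $N_a/|L'|\ge N/K$. The other seeds contribute a negligible amount to $\mathbb E[N]$, and $K\ge1/2$. Therefore
$$\mathbb E\left[\frac{N_a}{|L'|}\right]\ge\frac{1-1/\theta-\eta}{M+q\theta\eta}-\mathrm{negl}.$$
Our parameters give $1/\theta+\eta\le1/(2b)$ and $q\theta\eta\le M/(2b)$. The lemma follows because $(1-\frac1{2b})/(1+\frac1{2b})\ge1-\frac1b$. ∎

## 7 The Forfeit Election is Perfectly Fair

**Theorem 7.1.** Under Assumptions 2.3 and 2.4, the Forfeit Election runs in polynomial time and is perfectly fair against $n-1$ corruptions. It takes $O(\log\log n)$ rounds in every execution and $O(1)$ rounds if no party deviates.

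**Proof roadmap.** We first show that the lists shrink by a fixed power at each level. We then follow an honest ticket through one level. If its draw completes, the Leakage Lemma gives it the correct chance. If its draw aborts, the forfeited ticket covers the loss in the Sortition Lemma.

**Lemma 7.2 (Progress).** If $m>\kappa^{4c}$, then each of $A$, $B'$, and $R$ has length at most $m^{1-1/(4c)}$.

*Proof.* Put $u=m^{1/(4c)}>\kappa\ge2$. Then $b=\lfloor u^2\rfloor\ge u$, so $|A|\le m/b\le m^{1-1/(4c)}$. By (1), $|B'|\le\kappa^cb^c\le m^{1/4}m^{1/2}$. Finally, $|R|<b\le m^{1/2}$. The last two bounds suffice because $c\ge1$. ∎

Let $H(m)$ be the number of times the map $m\mapsto m^{1-1/(4c)}$ must be applied to reach a value at most $\kappa^{4c}$. This function is non-decreasing, and $H(n)=O(\log\log n)$.

Fix an efficient adversary. Let $\nu$ be a negligible function that bounds the errors in Lemma 5.1, Corollary 5.2, and Lemma 6.2, over all invocations and all starting states. Put $\sigma=2\lambda\nu$. The guarantees in Corollary 5.2 and Lemma 6.2 are at least $1/(2\lambda)$. Each of them therefore holds with a multiplicative loss of $1-\sigma$ in place of the additive error.

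**Lemma 7.3 (Accounting).** Consider an invocation of $\mathsf{Elect}$ on $m$ tickets with $H(m)\le r$. Conditioned on any starting state, each honest ticket wins with probability at least $(1-\sigma)^{3r+1}/m$.

*Proof.* We use induction on $r$. If $m\le\kappa^{4c}$, which covers the case $r=0$, the claim follows from Corollary 5.2.

Otherwise put $\rho=(1-\sigma)^{3r-2}$. By Lemma 7.2 and the induction hypothesis, each honest entry of a list $X\in\{A,B',R\}$ wins the recursive call with probability at least $\rho/|X|$. If $w_X$ is the weight of that list, the entry then wins the playoff with probability at least $(1-\sigma)w_X/m$.

Fix an honest ticket $a$, and condition on the state after Step 3. There are three cases in which $a$ is still in the running.

- If $a\in R$, then $w_R=|R|$. So $a$ wins with probability at least $\rho(1-\sigma)/m$.
- If $a\in A$, then $w_A=b|A|$. So $a$ wins with probability at least $\rho(1-\sigma)\,b/m$.
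- If $a\in B$, we apply Lemma 6.2 with $M=f(b-1)$ and obtain
$$\mathbb E\left[\frac{N_a}{|B'|}\right]\ge(1-\sigma)\,\frac{1-1/b}{f(b-1)}=\frac{1-\sigma}{bf}.$$
The events that different copies of $a$ win are disjoint, and $w_{B'}=bf$. So $a$ wins with probability at least $\rho(1-\sigma)^2/m$.

The first case proves the claim for tickets in the remainder. Suppose now that $a$ lies in a group, and let $p$ be the probability that this group's draw completes. The owner of $a$ is one of the dealers, so Lemma 5.1 gives $\Pr[a\in A]\ge p/b-\nu$. An honest ticket is never forfeited, so $\Pr[a\in B]=1-p$. Hence $a$ wins with probability at least
$$\frac{\rho(1-\sigma)^2}{m}\Bigl(b\Pr[a\in A]+\Pr[a\in B]\Bigr)\ge\frac{\rho(1-\sigma)^2}{m}\,(1-b\nu)\ge\frac{(1-\sigma)^{3r+1}}m .$$
The last step uses $b\nu\le\sigma$. ∎

*Proof of Theorem 7.1.* Let $p$ be the probability that the initial draw completes. By Lemmas 5.1 and 7.3, an honest party is elected with probability at least
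$$\frac pn-\nu+(1-p)\,\frac{(1-\sigma)^{3H(n)+1}}{n}\ge\frac1n-\mathrm{negl}.$$

Each level of $\mathsf{Elect}$ adds constantly many rounds. The brackets at the bottom have at most $\kappa^{4c}=\Lambda^{O(1)}$ tickets, so they also take constantly many rounds. The total is $O(1+H(n))=O(\log\log n)$. If nobody deviates, the initial draw completes.

There are at most $3^{H(n)+1}$ invocations of $\mathsf{Elect}$, which is polylogarithmic in $n$. Each takes polynomial time and makes polynomially many gadget calls. Assumption 2.3 removes these calls at a constant-factor cost in rounds. ∎

## 8 Constant Rounds

We now show that either of the two relaxations in earlier work is enough for constant rounds. If a small loss is acceptable, one sortition replaces the recursion.

**Theorem 8.1.** Under Assumptions 2.3 and 2.4, for every constant $a\ge1$ there is a polynomial-time, constant-round protocol that is $(1/\log_2^a n)$-fair against $n-1$ corruptions.

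*Proof.* Give each party one ticket. Run a sortition with $b=\lceil\Lambda^a\rceil$, and then run a bracket on its output $L'$. By (1), $|L'|=\Lambda^{O(1)}$, so the protocol takes constantly many rounds.

By Corollary 5.2, an honest party with $N$ copies in $L'$ wins with probability at least $N/|L'|-\mathrm{negl}$. By Lemma 6.2, the expectation of this quantity is at least $(1-1/b)/n-\mathrm{negl}$. Finally, $b\ge\log_2^a n$ because $\lambda\ge n$. ∎

If instead a constant fraction of the parties is honest, a logarithmic pool of dealers is likely to include one of them. A single forfeited ticket pays for the chance that it does not.

**Theorem 8.2.** Under Assumption 2.3, for every constant $\gamma>0$ there is a polynomial-time, constant-round protocol that is perfectly fair against $(1-\gamma)n$ corruptions.

*Proof.* Give each party one ticket and hold a draw with all parties as dealers. If it aborts, remove the culprit and continue as follows. Put $s=\lceil4\ln n/\gamma\rceil$ and $J=\lceil(n-1)/s\rceil$. Each remaining party announces a uniform bin in $\{1,\dots,J\}$. The pool is the bin with the fewest members, with ties broken by index. The $n-1$ remaining tickets then enter a pooled draw with this pool.

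The pool has at most $(n-1)/J\le s$ members, so the pooled draw makes $n^{O(1/\gamma)}$ calls. If $J=1$, the pool contains every honest party. Otherwise $J\le2n/s$, and a given bin receives no honest party with probability at most
$$(1-1/J)^{\gamma n}\le e^{-\gamma s/2}\le n^{-2}.$$
By a union bound, the pool contains an honest party with probability at least $1-1/n$.

By Corollary 5.2, conditioned on an abort of the first draw, an honest party therefore wins with probability at least
$$\Bigl(1-\frac1n\Bigr)\frac1{n-1}-\mathrm{negl}=\frac1n-\mathrm{negl}.$$
If the first draw completes with probability $p$, Lemma 5.1 shows that it contributes at least $p/n-\mathrm{negl}$. Adding the two cases proves the theorem. ∎

## 9 Conclusion

The tournament is not round-optimal. Under our two assumptions, perfect fairness against $n-1$ corruptions is possible in $O(\log\log n)$ rounds, and either approximate fairness or a constant fraction of honest parties brings this down to $O(1)$. The proof uses one gadget whose abort has no value to the coalition, and it spends each culprit's forfeited ticket on a step that cannot be aborted.

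**Fewer rounds and stronger guarantees.** We do not know whether Assumptions 2.3 and 2.4 suffice for constant rounds with neither relaxation. Our method stops at $\log\log n$ because groups of size $b$ can pay only for a loss of $1/b$, and a sortition with that loss keeps polynomially many tickets in $b$. Theorem 8.1 also has a limitation. It protects each honest party multiplicatively, but it bounds a coalition's gain only additively, whereas [CCWS21, KMSW22] bound that gain multiplicatively. The two perfectly fair protocols do not have this limitation.

**Practical implementation.** These are feasibility results. They use generic MPC, and the polynomials in the sampler and the pooled draws are large. The gadgets themselves only sample a permutation, encrypt bits, and check witnesses, so specialized implementations may be considerably cheaper.

## References

- [BLOO11] A. Beimel, Y. Lindell, E. Omri, and I. Orlov. $1/p$-secure multiparty computation without honest majority and the best of both worlds. CRYPTO 2011.
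- [Blu81] M. Blum. Coin flipping by telephone. CRYPTO 1981.
- [BN00] D. Boneh and M. Naor. Timed commitments. CRYPTO 2000.
- [BZ17] M. Bartoletti and R. Zunino. Constant-deposit multiparty lotteries on Bitcoin. Financial Cryptography Workshops 2017.
- [CCWS21] K.-M. Chung, T-H. H. Chan, T. Wen, and E. Shi. Game-theoretic fairness meets multi-party protocols: The case of leader election. CRYPTO 2021.
- [Cle86] R. Cleve. Limits on the security of coin flips when half the processors are faulty. STOC 1986.
- [DRV12] Y. Dodis, T. Ristenpart, and S. Vadhan. Randomness condensers for efficiently samplable, seed-dependent sources. TCC 2012.
- [Fei99] U. Feige. Noncryptographic selection protocols. FOCS 1999.
- [Fer26] M. V. X. Ferreira. Credible auctions via MPC gadgets: Bounding information leakage under abort. arXiv, September 2026.
- [GJKR03] R. Gennaro, S. Jarecki, H. Krawczyk, and T. Rabin. Secure applications of Pedersen's distributed key generation protocol. CT-RSA 2003.
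- [GUV09] V. Guruswami, C. Umans, and S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh–Vardy codes. Journal of the ACM 56(4), 2009.
- [IOZ14] Y. Ishai, R. Ostrovsky, and V. Zikas. Secure multi-party computation with identifiable abort. CRYPTO 2014.
- [KKZ24] O. Klein, I. Komargodski, and C. Zhu. On the (im)possibility of game-theoretically fair leader election protocols. TCC 2024. IACR ePrint 2024/1961.
- [KMSW22] I. Komargodski, S. Matsuo, E. Shi, and K. Wu. $\log^*$-round game-theoretically-fair leader election. CRYPTO 2022. IACR ePrint 2022/791.
- [Lot26] Multiplayer lotteries without advanced cryptography. arXiv:2612.32948, 2026.
- [MB17] A. Miller and I. Bentov. Zero-collateral lotteries in Bitcoin and Ethereum. IEEE EuroS&P Workshops 2017. arXiv:1612.05390.
- [Pas04] R. Pass. Bounded-concurrent secure multi-party computation with a dishonest majority. STOC 2004.
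- [Ped91] T. P. Pedersen. A threshold cryptosystem without a trusted party. EUROCRYPT 1991.
- [RZ01] A. Russell and D. Zuckerman. Perfect information leader election in $\log^* n+O(1)$ rounds. Journal of Computer and System Sciences 63(4), 2001.
- [Zuc97] D. Zuckerman. Randomness-optimal oblivious sampling. Random Structures & Algorithms 11(4), 1997.
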